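\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\para}[1]{\bigskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\medskip\noindent{\it Proof.}\ }
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fspin}{\mathfrak{spin}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Gelfand Pairs in Complex Semisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the connected reductive subgroups $H$ of a complex simple group $G$ such that every irreducible admissible representation of $G$ has at most one $H$-invariant linear form, up to a scalar. They are the symmetric subgroups and, up to isogeny, one more: $G_2\subset Spin_7$. The classification extends to semisimple $G$ as long as the center of $H$ does not link different factors of the pair, and then five further types appear. Whenever multiplicity one fails for such a pair, it fails for a unitary representation.
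\end{abstract}

\section*{Introduction}

This paper classifies the Gelfand pairs $(G,H)$ with $G$ complex semisimple and $H$ connected reductive. We assume that the center of $H$ does not link different factors of the pair. This is automatic if $G$ is simple, if $H$ is semisimple, or if $H$ has finite index in its normalizer.

For finite dimensional holomorphic representations, multiplicity one means that $H$ is spherical, and such pairs were listed by Kr\"amer, Brion and Mikityuk (\cite{Kr,Br,Mk}). For all admissible representations it is known for the Gross--Prasad pairs (\cite{AG2,SZ}). For symmetric pairs it is the strong form of a conjecture of van Dijk, settled recently by Li, Xiao and Yu and by Ge (\cite{LXY,Ge1}), after work in \cite{AG1,Ru}. Our main result (1.3) decides all the other pairs. In particular, for simple groups the converse of van Dijk's conjecture holds with exactly one exception (1.4).

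\medskip

The first section states the theorem and lists the cases. In the second we induce invariant forms from parabolic subgroups and obtain a test for multiplicity, which section 3 applies to all the excluded pairs but one. That one is $SL_3\subset G_2$, where the multiplicity occurs in a non-spherical unitary representation (4.1). Section 5 reduces multiplicity one to a statement about invariant polynomials (5.2), and the last section verifies this statement for the non-symmetric pairs of the theorem.

\medskip

Section 2 has a parallel in Mirkovi\'c's treatment of induction on Lie algebras (\cite[\S7]{Mi}). He moves a parameter in the center of a Levi factor, observes that induction forgets the parabolic when the parameter is regular, and reaches the other values by a limit. We do the same for a representation together with an invariant form. The representation forgets the parabolic, but the form may remember it, and this produces multiplicities. The extra forms for $SL_3\subset G_2$ are analogues of his cuspidal objects (\cite[4.7]{Mi}).

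Generic multiplicities caused by Weyl group symmetries were found over $p$-adic fields by Sakellaridis (\cite{Sa}). The arguments in 3.4 and the first half of 3.5 are complex versions of that phenomenon; the other examples in sections 3 and 4 live at special parameters. Section 5 is a variant of the method of Gelfand and Kazhdan (\cite{GK}). The cotangent moment map is used to a similar end in \cite{LXY}, on tangent spaces of classical symmetric spaces.

\subsection*{Notation.}

$G$ is a connected reductive group over $\C$, $H$ is a connected reductive subgroup and $X=G/H$. The Lie algebras are $\fg,\fh$, and an invariant form identifies $\fg^*$ with $\fg$. We denote by $B\supset T$ a Borel subgroup and a maximal torus, by $W$ the Weyl group, and by $K$ a maximal compact subgroup of $G$ such that $K\cap H$ is maximal compact in $H$. The pair is spherical if the $G$-module $\C[X]$ is multiplicity free.

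A representation $\pi$ is a smooth admissible Fr\'echet representation of moderate growth of the real Lie group $G$. It is called unitary if it consists of the smooth vectors of a unitary representation. We put $m(\pi)=\dim\Hom_H(\pi,\C)$, the forms being continuous.

We use Zhelobenko's classification (see \cite{Du}). Irreducible representations correspond to $W$-orbits of characters $t^\alpha\bar t^\beta$ of $T$. The representation with parameter $(\alpha,\beta)$ has infinitesimal character $(\alpha,\beta)$, its smallest $K$-type has extremal weight $\alpha-\beta$, and its contragredient has parameter $(-\alpha,-\beta)$. For a unitary character it is the full principal series.

\section{Gelfand pairs and spherical pairs}

In sections 1--4 the group $G$ is semisimple.

\para{1.1} We call $(G,H)$ a {\em Gelfand pair} if $m(\pi)\le1$ for all irreducible $\pi$, and a {\em unitary Gelfand pair} if this holds for all irreducible unitary $\pi$. These are the properties GP1 and GP3 of \cite{AG1}.

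\para{1.2} A pair $(\fg,\fh)$ is {\em primitive} if $(\fg,[\fh,\fh])$ is not a direct sum of two nonzero pairs. In general, write $(\fg,[\fh,\fh])=\bigoplus(\fg_i,\fh_i')$ with indecomposable summands, and let $\hat\fh$ be spanned by $[\fh,\fh]$ and the projections of the center of $\fh$ to the $\fg_i$. We say that $H$ is {\em unlinked} if $\hat\fh=\fh$, i.e., if $(\fg,\fh)$ is a direct sum of primitive pairs.

This holds if $\fg$ is simple or $\fh$ is semisimple. Since $\hat\fh$ normalizes $\fh$, it also holds if $N_G(H)/H$ is finite.

\para{1.3} {\bf Theorem.} For an unlinked $H$ the following are equivalent.

(i) $(G,H)$ is a Gelfand pair.

(ii) $(G,H)$ is a unitary Gelfand pair.

(iii) Each primitive summand of $(\fg,\fh)$ is either symmetric (the trivial involution is allowed) or isomorphic to one of
\[
\begin{array}{cll}
(1)&(\fso_7,\ \fg_2),&\\
(2)&(\fsl_{n+1}+\fsl_n,\ \fgl_n),&n\ge2,\\
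(3)&(\fso_{n+1}+\fso_n,\ \fso_n),&n\ge3,\\
(4)&(\fsl_n+\fsl_2,\ \fgl_{n-2}+\fsl_2),&n\ge4,\\
(5)&(\fsp_{2n}+\fsl_2,\ \fsp_{2n-2}+\fsl_2),&n\ge2,\\
(6)&(\fsp_6+\fsp_4,\ \fsp_2+\fsp_4).&
\end{array}
\]
In (2)--(6) the second summand of $\fg$ is embedded diagonally.

\medskip

{\bf Remarks.} a) If $(G,H)$ is any unitary Gelfand pair, the theorem applies to the larger subalgebra $\hat\fh$. So $\fh$ arises from (iii) by shrinking the center. We do not decide which linked subalgebras obtained in this way give Gelfand pairs.

b) Multiplicity one for (2) and (3) is known (\cite{AG2,SZ}, and \cite{EKM} for spin groups). The pair (6) and the case $n=4$ of (4) are among the strongly tempered models of \cite{WZ}. For recent multiplicity one theorems on individual models see \cite{Ge2,Ge3}. Our proofs do not use these results.

\para{1.4} {\bf Corollary.} If $\fg$ is simple, then $(G,H)$ is a Gelfand pair if and only if $(\fg,\fh)$ is symmetric or isomorphic to $(\fso_7,\fg_2)$.

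\para{1.5} By \cite{Kr,Br,Mk} (see also the table in \cite{Av}), a primitive spherical pair which does not occur in (1.3.iii) is isomorphic to one of the following.

\medskip

(A) $(\fsl_{k+n},\fsl_k+\fsl_n)$, $k>n\ge1$; \ $(\fso_{4n+2},\fsl_{2n+1})$, $n\ge2$; \ $(\mathfrak e_6,\fso_{10})$.

(A$'$) $(\fsp_{2n}+\fsl_k,\ \fsp_{2n-2}+\fsl_2+\fsl_{k-2})$, $n\ge1$, $k\ge5$.

(B) $(\fso_8,\fg_2)$; \ $(\fso_9,\fspin_7)$; \ $(\fso_{10},\fspin_7+\fso_2)$.

(C) $(\fsl_{2n+1},\fsp_{2n}+\C)$ and $(\fsl_{2n+1},\fsp_{2n})$, $n\ge2$.

(D) $(\fso_{2n+1},\fgl_n)$, $n\ge2$; \ $(\fsp_{2n}+\fsp_4,\ \fsp_{2n-4}+\fsp_4)$, $n\ge4$.

(E) For $n\ge2$, the pair $(\fsp_{2n},\fsp_{2n-2}+\C)$ and the pairs
\[
\begin{array}{ll}
(\fsp_{2n}+\fsl_k,\ \fsp_{2n-2}+\fsl_2+\fgl_{k-2}),&k\ge3,\\
(\fsp_{2n}+\fsp_{2k}+\fsp_{2l},\ \fsp_{2n-2}+\fsp_{2k-2}+\fsp_{2l-2}+\fsl_2),&k,l\ge1,\\
(\fsp_{2n}+\fsp_4+\fsp_{2k},\ \fsp_{2n-2}+\fsl_2+\fsl_2+\fsp_{2k-2}),&k\ge1.
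\end{array}
\]

(E$'$) $(\fsp_{2n}+\fsp_{2k},\ \fsp_{2n-2}+\fsl_2+\fsp_{2k-2})$, $n,k\ge2$.

(F) $(\fg_2,\fsl_3)$.

\para{1.6} Here is how (1.3) is assembled. Clearly (i) implies (ii).

Take a primitive pair not in (iii), with $G$ simply connected. We will find an irreducible unitary $\pi$, trivial on the center, with $m(\pi)\ge2$. This is done in (2.7) if the pair is not spherical, and in sections 3 and 4 for (A)--(F). Tensoring $\pi$ with trivial representations of the other factors shows that (ii) implies (iii).

To see that (iii) implies (i), we may pass to the simply connected cover. Irreducible representations of a product are completed tensor products, so a product of Gelfand pairs is a Gelfand pair. If $G$ is simply connected and $H$ is the fixed group of an involution, then $(G,H)$ is a Gelfand pair by \cite{LXY,Ge1} (the passage from the Gelfand--Kazhdan property to GP1 is in \cite{Ru}). The pairs (1)--(6) are treated in section 6.

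\section{Induction of invariant forms}

\para{2.1} Let $Q\supset B$ be a parabolic subgroup with Levi factor $L\supset T$, and let $2\rho_Q$ be the sum of the roots in its unipotent radical. The character $q\mapsto|\lambda(q)|^2$ of $Q$ is defined by linearity for all $\lambda\in X^*(Q)\otimes\C$. Let $I_Q(\nu)$ be the representation by right translations on smooth functions $\varphi$ on $G$ with
\[
\varphi(q^{-1}g)=|(\nu+\rho_Q)(q)|^{-2}\varphi(g).
\]
The $H$-invariant forms on $I_Q(\nu)$ are the generalized functions $F$ on $X$ such that
\[
F(q^{-1}x)=|\lambda(q)|^2F(x),\qquad \lambda=\nu-\rho_Q. \leqno(\dagger)
\]
We say that $\nu$ is {\em regular} if it lies in $X^*(Q)\otimes i\R$ and the only roots orthogonal to it are those of $L$.

\para{2.2} {\bf Lemma.} For regular $\nu$, the representation $I_Q(\nu)$ is unitary, irreducible and trivial on the center. If $\nu'$ is regular for $Q'$ and $\nu'\in W\nu$, then $I_{Q'}(\nu')\cong I_Q(\nu)$.

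\pf By a theorem of Harish-Chandra (see \cite{KoV}), one obtains an irreducible representation by inducing an irreducible unitary representation with real infinitesimal character, twisted by a regular imaginary parameter. We apply this to the trivial representation of $L$. There is a $K$-fixed vector, so the center acts trivially.

An element of $W$ which takes $\nu$ to $\nu'$ takes $L$ to $L'$. So the two representations have the same infinitesimal character, and this determines an irreducible representation with a $K$-fixed vector.

\para{2.3} Let $\fa$ be the complex span of the highest weights occurring in $\C[X]$. Let $\mathbb D$ be the algebra of $G$-invariant algebraic differential operators on $X$. Then $\mathbb D=(U\fg/U\fg\,\fh)^H$ and ${\rm gr}\,\mathbb D=S(\fg/\fh)^H$. Through the holomorphic copy of $\fg$, the algebra $\mathbb D$ acts on $\Hom_H(\pi,\C)$, naturally in $\pi$. On solutions of $(\dagger)$ this is its usual action.

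Suppose that $X$ is spherical. Then $D\in\mathbb D$ acts on the submodule of $\C[X]$ with highest weight $\lambda$ by a scalar $p_D(\lambda)$, and these scalars determine $D$. For $B$-eigenfunctions $f_j$, the expression $D(\prod f_j^{s_j})/\prod f_j^{s_j}$ is polynomial in $s$, of degree at most the order of $D$. So $p_D$ extends to a polynomial on $\fa$ with the same bound on the degree. (This is the elementary part of \cite{Kn}.)

\para{2.4} {\bf Lemma.} Let $X$ be spherical, and let $f_1,\dots,f_r\in\C[X]$ be $B$-eigenfunctions of weights $\omega_j$. Let $Q$ be the common stabilizer of the lines $\C f_j$. For any $\lambda\in\sum\C\omega_j$ there is a nonzero $H$-invariant form on $I_Q(\lambda+\rho_Q)$ on which each $D\in\mathbb D$ acts by $p_D(\lambda)$.

\pf Put $F_s=\prod|f_j|^{2s_j}$ and $\lambda(s)=\sum s_j\omega_j$. When the real parts of all $s_j$ are large, $F_s$ satisfies $(\dagger)$ for $\lambda(s)$, and $DF_s=p_D(\lambda(s))F_s$. The family $F_s$ continues meromorphically to $\C^r$ (\cite{At}), and these identities persist.

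Choose $s$ with $\lambda(s)=\lambda$, and a line through $s$ not contained in the polar set. The restriction of the family to this line is nonzero, as one sees on the set $\prod f_j\ne0$. Its leading Laurent coefficient at $s$ is the required form.

\para{2.5} {\bf Corollary.} Let $(Q,\lambda)$ and $(Q',\lambda')$ be two sets of data as in (2.4). Suppose that $\lambda+\rho_Q$ and $\lambda'+\rho_{Q'}$ are regular and $W$-conjugate. If $p_D(\lambda)\ne p_D(\lambda')$ for some $D$, then $m(I_Q(\lambda+\rho_Q))\ge2$.

\pf By (2.2) the two forms live on the same representation. They are eigenvectors of $D$ with different eigenvalues.

\para{2.6} Now let $X$ be arbitrary. Choose $B$-eigenfunctions $f_1,\dots,f_r$ which generate the algebra of invariants of the unipotent radical of $B$ in $\C[X]$. Let $P=LU$ be the common stabilizer of their lines. The roots of $L$ are the roots orthogonal to $\fa$, so a generic imaginary element of $\fa$ is regular for $P$.

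\medskip

{\bf Lemma.} $\rho_P\in\fa$.

\pf By the local structure theorem (\cite{BLV}), the open set $\prod f_j\ne0$ is $P$-isomorphic to $U\times Z$ for an affine $L$-variety $Z$. A highest weight vector in $\C[Z]$ extends to a $B$-eigenfunction on this open set. Hence its weight lies in the group $\Lambda$ generated by the $\omega_j$, which consists of characters of $L$.

So the common kernel $T_0\subset T$ of $\Lambda$ acts trivially on $Z$. It acts on the tangent space of $X$ at a point of $Z$ with determinant $2\rho_P$. Since $X$ has an invariant volume form, $2\rho_P$ is trivial on $T_0$, i.e., it lies in $\Lambda$.

\para{2.7} {\bf Proposition.} If $X$ is not spherical, then $m(I_P(\nu))\ge2$ for some regular $\nu$.

\pf We can assume that $f_1,f_2$ have the same weight and are not proportional. By (2.6) there is $s^0\in\R^r$ with $\lambda(s^0)=-\rho_P$. For $s\in s^0+i\R^r$, let $s'$ be obtained by interchanging $s_1$ and $s_2$.

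For generic $s$, neither $s$ nor $s'$ is a pole of the family in (2.4), and $\nu=\lambda(s)+\rho_P$ is regular. Then $F_s$ and $F_{s'}$ are forms on $I_P(\nu)$. On the set $\prod f_j\ne0$ their ratio is the non-constant function $|f_1/f_2|^{2(s_1-s_2)}$.

\section{Pairs with multiplicities}

We verify the hypothesis of (2.5) for all pairs in (1.5) other than (F). Below, $t$ is a nonzero real number, and weights of classical groups are written in the usual basis $\varepsilon_j$.

\para{3.1} {\bf Cases (A), (A$'$).} In (A), $H$ is the derived group of the Levi factor $L$ of a maximal parabolic $Q$. Let $\omega$ be the corresponding fundamental weight. Let $\omega^*=-w_0\omega$, with parabolic $Q'$. The highest weight vector of $V_\omega$ and the lowest weight vector of its dual $V_{\omega^*}$ are fixed by $H$, so both weights occur in $\C[X]$.

A nonzero central element of ${\rm Lie}\,L$ acts on these two vectors by opposite nonzero scalars. After rescaling, it gives a vector field $D\in\mathbb D$ with $p_D(s\omega)=s$ and $p_D(s\omega^*)=-s$. Write $\rho_Q=c\omega$ and $\rho_{Q'}=c\omega^*$, with $c>0$. The regular parameters $it\omega$ and $-it\omega^*$ are conjugate, while
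\[
p_D(it\omega-\rho_Q)=it-c,\qquad p_D(-it\omega^*-\rho_{Q'})=it+c .
\]

In (A$'$), the projection of the pair to $\fsl_k$ is of type (A), and we use representations trivial on the other factor.

\para{3.2} {\bf Case (B).} Here $\fg=\fso_N$, and $\fh\subset\fso_r+\fso_{N-r}$ is the stabilizer of some $\phi\in\wedge^k\C^r$, where
\[
(N,r,k)=(8,7,3),\quad(9,8,4),\quad(10,8,4).
\]
The vector $\phi$ lies in $\wedge^3\C^7$ or in one half of $\wedge^4\C^8$. This irreducible module is spanned by the products $u=u_1\wedge\dots\wedge u_k$ that it contains, where the $u_j$ span an isotropic subspace. Choose such a $u$ with $(\phi,u)\ne0$, and choose $B$ stabilizing $\C u$. Then $f(gH)=(g\phi,u)$ has weight $\omega=\varepsilon_1+\dots+\varepsilon_k$, and $2\rho_Q=(N-k-1)\omega$.

Let $D$ be the Casimir element of $\fso_r$. For a positive integer $s$, the restriction of $f^s$ to $SO_r$ is a nonzero highest weight vector of weight $s\omega$. Hence
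\[
p_D(s\omega)=ks(s+r-k-1)=ks(s+3).
\]
The parameters $\pm it\omega$ are regular and conjugate. They correspond to $s=\pm it-\frac12(N-k-1)$. The two values of $p_D$ differ because $N-k-1\ne3$.

\para{3.3} {\bf Case (C).} From now on we take $Q=Q'=P$. By (2.6), $q_D(\nu)=p_D(\nu-\rho_P)$ is a polynomial on $\fa$. We need two conjugate regular elements of $\fa$ separated by some $q_D$. Since they can be rescaled, it suffices to separate them by the top degree part of $q_D$.

It is enough to treat the larger subalgebra $\fh=\fsp_{2n}+\C$. Normalize weights by $\sum\lambda_j=0$. The $\fgl_{2n}$-types $\mu$ in $V_\lambda$ are those which interlace $\lambda$. Such a type has an $\fsp_{2n}$-fixed vector precisely when $\mu_{2j-1}=\mu_{2j}$ for all $j$, and interlacing forces this common value to be $\lambda_{2j}$. The center of $\fh$ kills the vector precisely when $\sum\lambda_{2j}=0$.

Since $2\rho$ satisfies this condition, $P=B$ and
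\[
\fa=\Big\{\nu:\ \sum\nu_{2j}=\sum\nu_{2j+1}=0\Big\}.
\]
For the Casimir element $D$ of $\fsl_{2n}$, the top part of $q_D$ is $2\sum\nu_{2j}^2$. Take a generic imaginary $\nu\in\fa$ whose first four coordinates have the form $a,b,-a,-b$. All its coordinates are distinct. Interchanging $a$ and $b$ gives a conjugate element of $\fa$ and changes $\sum\nu_{2j}^2$.

\para{3.4} {\bf Case (D).} If (2.5) does not apply, then each $q_D$ is invariant under the stabilizer $W'$ of $\fa$ in $W$. By (2.3), we then have for every $d$
\[
\dim S^{\le d}(\fg/\fh)^H\ \le\ \dim\C[\fa]^{W'}_{\le d}.
\]

For $(\fso_{2n+1},\fgl_n)$ one has $\fa=\C^n$ (\cite{Kr}), so for $d=2$ the right side is $2$. The left side is at least $3$, since $\fg/\fh$ is the sum of $\C^n$, $\wedge^2\C^n$ and their duals.

For the second pair, $\fa$ is spanned by $\varepsilon_1,\dots,\varepsilon_4$ and the weights of $\fsp_4$ (\cite{Av}). So $W'$ acts as $W(B_4)\times W(B_2)$, and for $d=4$ the right side is $1+2+5=8$. Now $\fg/\fh=\fsp_4\oplus(\C^{2n-4}\otimes\C^4)$. Contraction gives a quadratic map
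\[
(a,A):\ \C^{2n-4}\otimes\C^4\longrightarrow\wedge^2\C^4=\C\oplus\C^5,
\]
which is onto since $n\ge4$. For $\xi\in\fsp_4=\wedge^2\C^5$, view $\xi\wedge\xi$ as a vector in $\C^5$. Then there are nine independent invariants of degree at most $4$: the six monomials of degree at most $2$ in $a$ and $(\xi,\xi)$, and
\[
(A,A),\qquad(A,\xi\wedge\xi),\qquad(\xi\wedge\xi,\xi\wedge\xi).
\]

\para{3.5} {\bf Cases (E), (E$'$).} Let $D$ be the Casimir element of the $\fsl_2$ which centralizes $\fsp_{2n-2}$ in $\fsp_{2n}$. By the symplectic branching rule, $V_\lambda$ has $\fsp_{2n-2}$-fixed vectors only for $\lambda=(\lambda_1,\lambda_2,0,\dots,0)$, and they form the irreducible $\fsl_2$-module of highest weight $\lambda_1-\lambda_2$. So the top part of $q_D$ is a nonzero multiple of $(\nu_1-\nu_2)^2$.

In (E), the space $\fa$ contains the weights $\varepsilon_1,\varepsilon_2$ of $\fsp_{2n}$ (\cite{Kr,Av}). Take a generic imaginary $\nu\in\fa$ and change the sign of $\nu_2$.

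In (E$'$), the same branching rule gives
\[
\fa=\{(\nu_1,\nu_2;\nu_1',\nu_2'):\ \nu_1-\nu_2=\nu_1'-\nu_2'\}.
\]
Take $i(a,b;a,b)$ and $i(a,-b;a,-b)$ with $a>b>0$.

\section{The six dimensional sphere}

Let $G=G_2$ and $H=SL_3$. Under $H$, the seven dimensional representation is $V\oplus\C\oplus V^*$, and $\fg/\fh=V\oplus V^*$.

\para{4.1} {\bf Proposition.} There is an irreducible unitary representation $\pi_1$ of $G$ with $m(\pi_1)\ge2$.

\medskip

{\bf Remark.} The Lebesgue measures on $V$ and $V^*$ are invariant distributions on $\fg/\fh$, and both they and their Fourier transforms live on the null cone. In \cite[4.7]{Mi} this property singles out the cuspidal sheaves. Here these measures give forms which exist at one special parameter.

\pf Let $\mathcal C=\{(v,z,w)\ne0:\ z^2=\langle v,w\rangle\}$ be the punctured null cone in $\C^7$. It is a $\C^*$-bundle over $G/Q$. The fundamental weight $\omega$ of $Q$ is a short root, and $2\rho_Q=5\omega$. The positive root $\gamma$ of the Levi factor is long and orthogonal to $\omega$.

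Forms on $I=I_Q(\omega/2)$ are the generalized functions on $\mathcal C$ with $F(cx)=|c|^{-4}F(x)$. Three of them are $H$-invariant.
\begin{itemize}
\item The function $z$ is a submersion along $z=0$, so $\partial_z\partial_{\bar z}\delta(z)$ is defined. It has the required degree.
\item The Lebesgue measures on $V-0$ and $V^*-0$ scale by $|c|^6$. Dividing them by the invariant measure of $\mathcal C$, which scales by $|c|^{10}$, gives two more.
\end{itemize}
Their supports show that these are independent. So $m(I)\ge3$.

The vectors $(\pm\omega+\gamma)/2$ are short roots. Therefore the parameter of any constituent of $I$ is a pair $(\alpha,\beta)$ of short roots. There are four such representations $\pi_0,\dots,\pi_3$, for the angles $0^\circ,60^\circ,120^\circ,180^\circ$ between $\alpha$ and $\beta$. Their smallest $K$-types have dimensions $1,7,14,27$.

The representation $\pi_3$ is a full unitary principal series, so its Gelfand--Kirillov dimension is too large for it to occur in $I$. By Frobenius reciprocity, each of the $K$-types $\C$, $\C^7$, $\fg$ occurs once in $I$. Hence $\pi_0$ occurs once and $\pi_1$ at most once. Since $\pi_0$ is not the trivial representation, applying $i\fk$ to its $K$-fixed vector produces the $K$-type $\fg$. So $\pi_2$ does not occur, and
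\[
m(\pi_0)+m(\pi_1)\ge3 .
\]

As a Harish-Chandra bimodule, $\pi_0$ is a quotient of $U\fg$. Its invariant forms are therefore forms on $U\fg/(\fh\,U\fg+U\fg\,\fh)$. This space is spanned by the image of $(U\fg)^H$, so it is a quotient of $\mathbb D$. The algebra $S(V\oplus V^*)^H$ is generated by the quadratic form, so $\mathbb D$ is generated by the Casimir element of $\fg$. That element acts on $\pi_0$ by a scalar. Hence $m(\pi_0)\le1$ and $m(\pi_1)\ge2$.

Finally, induce unitarily the character $\omega/|\omega|$ of $Q$. The infinitesimal character is $((\omega+\gamma)/2,(-\omega+\gamma)/2)$, so all constituents are among the $\pi_j$. The $K$-type $\C^7$ occurs and the trivial one does not. So $\pi_1$ is a constituent, and it is unitary.

\section{A commutative criterion}

In the last two sections $G$ may have a center of positive dimension.

\para{5.1} Let $C$ be an algebraic automorphism of $G$ with $C^2=1$ which preserves $K$, $H$ and the invariant form. Assume that, up to an inner automorphism, $C$ acts on $T$ by inversion. (If $-1\in W$ one can take $C=1$.) Then $\pi\circ C$ is the contragredient of $\pi$ for every irreducible $\pi$. Put $\tau(g)=C(g)^{-1}$.

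Let $Y$ be the scheme theoretic zero fiber of the moment map for $G$ on $T^*(X\times X)$:
\[
Y=\{(x,x',m)\in X\times X\times\fg:\ m\perp\fg_x,\ m\perp\fg_{x'}\}.
\]
Let $J\subset\C[T^*G]$ be the ideal generated by the moment map for $H\times H$. The identification $H\backslash G/H=G\backslash(X\times X)$ gives
\[
(\C[T^*G]/J)^{H\times H}=\C[Y]^G .
\]
Under this identification the cotangent lift of $\tau$ becomes
\[
\tau(x,x',m)=(Cx',Cx,-Cm).
\]
We consider the condition
\[
\tau\ \text{ acts trivially on }\ \C[Y]^G. \leqno(*)
\]

\para{5.2} {\bf Theorem.} If $(*)$ holds, then $(G,H)$ is a Gelfand pair.

\pf Let $\HH$ be the convolution algebra of left and right $K$-finite distributions on $G$ supported on $K$. It is the Hecke algebra for Harish-Chandra modules (\cite[Ch.~I]{KnV}), and $\tau$ acts on it as an anti-involution. Regard $\fh$ as a real Lie algebra, so that $\fh=\fk_H+i\fk_H$ with $\fk_H=\fk\cap\fh$. Put
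\[
\overline\HH=\HH/(\fh\HH+\HH\fh).
\]

Filter $\HH$ by the order of derivatives transversal to $K$. Symbols are $K$-finite functions on the conormal bundle of $K$, polynomial on the fibers, and every such function is a symbol. Multiplication by $i$ identifies this bundle with $T^*K$, so ${\rm gr}\,\HH=\C[T^*G]$. This identification respects $K\times K$. It respects $\tau$ because $\tau$ is holomorphic.

For $Z\in\fk_H$, left and right convolution with $iZ$ raise the order by one and multiply the symbol by the corresponding components of the moment map. Convolution with $Z$ itself is the derivative of the action of the connected group $(K\cap H)^2$. Therefore ${\rm gr}\,\overline\HH$ is a quotient of $(\C[T^*G]/J)^{H\times H}$. By $(*)$, $\tau$ is trivial on ${\rm gr}\,\overline\HH$. Being an involution, it is trivial on $\overline\HH$.

Let $M$ be the space of $K$-finite vectors of an irreducible $\pi$. Since $\pi\circ C$ is the contragredient, $M$ has a non-degenerate bilinear form with $(fv,w)=(v,\tau(f)w)$ for $f\in\HH$. By Schur's lemma, $(v,w)=\epsilon(w,v)$ with $\epsilon=\pm1$.

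Identify $v\otimes w$ with the operator $u\mapsto(w,u)v$. The action of $\HH$ then gives a map $\HH\to M\otimes M$, which takes $\tau$ to $\epsilon$ times the flip. This map is onto, by Burnside's theorem applied to finite sums of $K$-isotypic components. It induces a surjection
\[
\overline\HH\longrightarrow (M/\fh M)\otimes(M/\fh M).
\]
So the flip is a scalar on the target, which forces $\dim M/\fh M\le1$. As $M$ is dense in $\pi$, we get $m(\pi)\le1$.

\para{5.3} {\bf Proposition.} Let $X$ be spherical and suppose that

(a) elements of $\fh$ which are conjugate under $G$ are conjugate under $H$;

(b) for each $r\ge0$, the set of nonzero $Z\in\fh$ which act on $\fg/\fh$ with rank $r$ is empty or has dimension less than $r$.

\noindent Then $(*)$ holds.

\medskip

{\bf Remark.} The first half of the proof shows that $H\backslash X$ is very good in the sense of \cite{BD}. The second half is close to the proof of weak symmetry in \cite{AV}.

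\pf Let $Z\in\fh$ have rank $r$. At a zero $gH$ of the vector field $Z$ on $X$, the tangent space to the scheme of zeros is the kernel of ${\rm Ad}(g^{-1})Z\in\fh$ on $\fg/\fh$. By (a), it has dimension $\dim X-r$. So by (b), the variety of pairs $(Z,x)$ with $Z\ne0$ and $Zx=0$ has dimension less than $\dim X$. If $X_d$ is the locus where the stabilizer in $H$ has dimension $d$, this gives
\[
\dim X_d+d<\dim X\qquad(d>0).
\]

We have $Y=G\times_HY_1$, where $Y_1\subset T^*X$ is defined by $\dim H$ equations. Its fibers over $X_d$ have dimension $\dim X-\dim H+d$. Over $X_0$ it is a vector bundle with total space of dimension $2\dim X-\dim H$, and the rest of $Y_1$ has smaller dimension. Hence $Y_1$ is an irreducible, generically reduced complete intersection. So $Y$ is integral, and it suffices to show that $\tau$ preserves its generic $G$-orbits.

The algebra $\C[X\times X]^G=\C[G]^{H\times H}$ has a basis of spherical functions with value $1$ at the identity, at most one in each Peter--Weyl component. Since $\tau$ preserves each component, it fixes these functions. Generic double cosets of a reductive subgroup are closed (\cite{Lu}). So generic fibers of $X\times X\to(X\times X)/\!/G$ are single orbits, and $\tau$ preserves them.

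By generic smoothness, a generic point of $Y$ is the differential of an invariant function $\psi$ at a point of such an orbit. Since $\tau$ fixes $\psi$, it takes this covector to the differential of $\psi$ at another point of the same orbit. The two covectors are conjugate under $G$.

\section{Pairs without multiplicities}

\para{6.1} For (2) and (4) we work with the pairs
\[
(\tilde G,\tilde H)=(GL_{n+1}\times GL_n,\ GL_n),\qquad(GL_n\times GL_2,\ GL_{n-2}\times GL_2),
\]
and take for $C$ the inverse transpose. This is enough. An irreducible representation of the derived group $G$ extends to $\tilde G$, and $\tilde H\subset H\cdot Z(\tilde G)$. So $\tilde H$ acts on all $H$-invariant forms by the same character. This character extends to $\tilde G$ and can be removed by a twist.

In the other cases $G$ is simply connected. For (3), $C$ is the lift of conjugation by the diagonal matrix whose first $\lceil n/2\rceil$ entries are $-1$ and whose other entries are $1$. For (1), (5) and (6) we take $C=1$.

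\para{6.2} {\bf Lemma.} Condition $(*)$ holds for (2), (3), (6), and for (4) with $n=4$.

\pf We apply (5.3). In the dimension counts we use that only finitely many adjoint orbits have a given characteristic polynomial.

In (2) and (3), property (a) follows by projecting to the second factor. Consider the nonzero $Z$ whose orbit has dimension $d$ and whose matrix has rank $k$. They form a set of dimension at most $d+k$ in (2), and at most $d+k/2$ in (3). Their rank on $\fg/\fh$ is $d+2k$ in (2) and $d+k$ in (3). This gives (b).

In the other two cases, $Z=(Z_0,Z_1)$ is embedded as $(Z_0\oplus Z_1,Z_1)$, with $Z_0$ of size $2$. Property (a) is cancellation of Jordan blocks. Let $d_0,d_1$ be the dimensions of the orbits of $Z_0,Z_1$, and let $k$ be the dimension of the space of intertwiners between them. If $Z_0$ is not scalar, then $d_0=2$ and $k=\dim\ker\chi(Z_1)$, where $\chi$ is the characteristic polynomial of $Z_0$.

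In (6), $\fg/\fh=\fsp_4\oplus(\C^2\otimes\C^4)$, so the rank is $d_1+8-k$. Let $e$ be the number of distinct pairs $\pm a\ne0$ of eigenvalues of $Z_0\oplus Z_1$. The elements with given $d_0,d_1,k,e$ form a set of dimension at most $d_0+d_1+e$, so we need $d_0+e<8-k$.
\begin{itemize}
\item If $Z_0=0$, then $8-k=2\rk Z_1>e$.
\item If $Z_0\ne0$, then $k\le4$ and $e\le1+(4-k)/2$. So $d_0+e\le5-k/2<8-k$.
\end{itemize}

In (4) with $n=4$, we divide both groups by the diagonal scalars, which does not change $Y$. The rank is $d_1+2(4-k)$. Let $e+1$ be the number of distinct eigenvalues of $Z_0\oplus Z_1$. Now we need $d_0+e<8-2k$.
\begin{itemize}
\item If $Z_0$ is scalar, we may take it to be $0$. Then $8-2k=4\rk Z_1>e$.
\item Otherwise $k\le2$ and $e\le1+(2-k)$. So $d_0+e\le5-k<8-2k$.
\end{itemize}

\para{6.3} {\bf Lemma.} Condition $(*)$ holds for (4) for all $n\ge4$.

\pf Let $V=\C^n$ and $E=\C^2$. Then $X$ consists of pairs $x:E\to V$, $y:V\to E$ with $yx=1$. A covector is given by $p:V\to E$ and $q:E\to V$, modulo the pairs $(cy,xc)$ with $c\in{\rm End}\,E$. It has a unique representative with $px=0$. The moment maps for $GL(V)$ and $GL(E)$ are $xp-qy$ and $yq-px$.

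For a point of $T^*X\times T^*X$ put
\[
\alpha=(x,q,x',q'):E^4\to V,\qquad \beta=(p,-y,p',-y'):V\to E^4,\qquad Z=\beta\alpha .
\]
Let $\mathcal W_n$ be the scheme $\alpha\beta=0$. Then $Y=Y_n$ is cut out of $\mathcal W_n$ by affine linear equations in the entries of $Z$, and these equations do not depend on $n$.

By the first fundamental theorem, $\C[\mathcal W_n]^{GL(V)}$ is a quotient of
\[
R=\C[\fgl_8]/(Z^2,\ \tr Z).
\]
This ring is reduced (\cite{We}). Indeed, its degree $d$ part is a quotient of the $S_d$-coinvariants of the traceless tensors of type $(d,d)$ on $\C^8$. These form a multiplicity free module with highest weights $(\lambda_1,\dots,\lambda_4,-\lambda_4,\dots,-\lambda_1)$, where $\lambda$ is a partition of $d$. Each such weight is realized on the variety $Z^2=0$ by a product of corner minors.

A matrix of size $8$ with square zero has rank at most $4$, so it comes from $\mathcal W_n$ whenever $n\ge4$. Hence $\C[\mathcal W_n]^{GL(V)}=R$ for all these $n$. It follows that the embedding $Y_4\subset Y_n$, defined by $\C^n=\C^4\oplus\C^{n-4}$, induces an isomorphism on the rings of invariants. It commutes with $\tau$, so (6.2) applies.

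\para{6.4} {\bf Lemma.} Condition $(*)$ holds for (5).

\pf Let $V$ and $E$ be symplectic spaces with $\dim E=2$, and let $*$ denote the adjoint. On ${\rm End}\,E$ this is quaternionic conjugation, and the self adjoint elements are the scalars. We have $X=\{x:E\to V,\ x^*x=1\}$.

Put $e=xx^*$ and $e'=x'x'^*$. Write $m$ for the $\fsp(V)$-component of the third coordinate on $Y$. The equations of $Y$ give
\[
m=em+me-eme=e'm+me'-e'me',\qquad x^*mx=x'^*mx'=:\xi ,
\]
and the $\fsp(E)$-component is a multiple of $\xi$. So $\C[Y]$ is generated by the entries of $x,mx,x',mx'$. Its $Sp(V)$-invariants are then generated by
\[
\xi,\quad a=x^*x',\quad b=x^*mx',\quad x^*m^2x',\quad c=x^*m^2x,\quad c'=x'^*m^2x'.
\]

Here $\xi^*=-\xi$, while $c$, $c'$ and $\xi^2$ are scalars. The two expressions for $m$ give $\tr m^2=4c-\tr\xi^2=4c'-\tr\xi^2$, so $c=c'$. They also give
\[
x^*m^2x'=\xi b+(c-\xi^2)a=b\xi+(c-\xi^2)a .
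\]
So $a,b,\xi,c$ suffice as generators, and $[b,\xi]=0$.

The involution $\tau(x,x',m)=(x',x,-m)$ fixes $c$ and replaces $a,b,\xi$ by their conjugates. The group $Sp(E)$ acts on the three imaginary parts through $SO_3$. Its invariants are generated by $c$, the real parts, the inner products of imaginary parts, and the triple product $\tr(a[b,\xi])$. The triple product is zero, and $\tau$ fixes the others.

\para{6.5} {\bf Lemma.} Condition $(*)$ holds for (1).

\pf Here $X$ is the unit sphere in the spin representation of $Spin_7$. The map $m\mapsto p=mx$ identifies $\fg_x^\perp$ with $T_xX$. So $\C[Y]$ is generated by the coordinates of the four spinors $x$, $p$, $x'$ and $p'=mx'$. By \cite{Sc}, the invariants of several spinors are generated by the inner products and the values of an alternating $4$-form $\Phi$.

The involution is $(x,p,x',p')\mapsto(x',-p',x,-p)$. It fixes $(x,x')$, $(p,p')$ and $\Phi(x,p,x',p')$. Since $m$ is skew, $(x,p)=(x',p')=0$ and $(x,p')=-(x',p)$, so these are fixed too. Finally, $\fg_x^\perp$ is irreducible under $G_2$, so $(p,p)$ and $(p',p')$ are the same multiple of $(m,m)$.

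\para{6.6} By (5.2) and (6.1)--(6.5), the pairs (1)--(6) are Gelfand pairs. In view of (1.6), this completes the proof of theorem 1.3.

\end{document}
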